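# Distributed Knowledge in Euclidean Logics: Uniform Lyndon Interpolation and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the logics K5, KD5, K45, KD45, KB5, and S5, extended with distributed knowledge for a given family of groups, have the uniform interpolation property (UIP). If any two groups are disjoint or nested, even the uniform Lyndon interpolation property holds. Otherwise the UIP fails, and deciding whether a given formula has a uniform interpolant is 2ExpTime-complete. In particular, with operators for all groups, the UIP holds exactly when there are at most two agents. This refutes a recent claim that K45, KD45, and S5 with distributed knowledge have the UIP for any number of agents.

## 1 Introduction

A logic has the uniform interpolation property (UIP) if, for every formula and atom, the formula has a strongest consequence in which that atom does not occur. In knowledge representation, this consequence is the result of *forgetting* the atom. The UIP holds for intuitionistic propositional logic [19] and for K [9,23], but not for S4 [10] or K4 [2]. It is preserved by fusions [25], and Fang, Liu, and van Ditmarsch [8] gave explicit constructions for multi-agent K45, KD45, and S5.

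The uniform Lyndon interpolation property (ULIP) allows one to forget the positive and the negative occurrences of an atom separately. It is due to Kurahashi [15], whose results cover the single-agent extensions of K5. Van der Giessen, Jalali, and Kuznets [11] gave a constructive proof for K5.

Less is known once agents pool their information. The *distributed knowledge* operator of a group is interpreted by the intersection of its members' accessibility relations. For this language, Murai and Sano [18] proved Craig interpolation over K, KT, K4, and S4. Su [21] and Wang and Fang [24] proved the UIP over K, KD, and KT. The usual logics of knowledge and belief, however, are Euclidean. Wang and Fang identify their UIP as an open problem and state that it holds over K45, KD45, and S5 for any number of agents. We show that this statement is false.

We solve the problem for the six Euclidean logics K5, KD5, K45, KD45, KB5, and S5 and for every family of groups that includes the individual agents. The answer depends only on whether the family is *laminar*, i.e., whether any two groups are disjoint or nested. Laminar families give the ULIP (Theorem 14), and for all others the UIP fails (Theorem 17). Thus, the language of Halpern and Moses [14], which has individual knowledge and distributed knowledge of the whole population, has the ULIP for any number of agents. The language with all groups loses the UIP at three agents.

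When the UIP fails, one still wants to know whether a particular formula has a uniform interpolant. We prove that this problem is 2ExpTime-complete for every non-laminar family (Theorems 23 and 24). The closest earlier result is that of Lutz and Wolter [16] for ALC ontologies, whose strategy for the lower bound we follow.

Our positive result uses amalgamation along bounded bisimulations [23,15] and bisimulations modulo literals [11]. What is new is that each world of the amalgam carries a separate depth bound for each group. For the upper bound, we adapt two ideas of Bojańczyk [4,5] on weights of paths.

## 2 Preliminaries

Fix a finite set $Ag$ of agents. A *group family* is a set $\mathcal G$ of nonempty subsets of $Ag$ that contains all singletons. Formulas are built from $\top$, $\bot$, and *literals* $p,\overline p$ by $\wedge$, $\vee$, and the operators $\Box_G,\Diamond_G$ for $G\in\mathcal G$. We write $\Box_a$ for $\Box_{\{a\}}$ and define $\neg$ and $\to$ by the De Morgan laws. The literals, subformulas, and modal depth of $\varphi$ are denoted $\mathrm{Lit}(\varphi)$, $\mathrm{Sub}(\varphi)$, and $\mathrm{md}(\varphi)$. Throughout, $\mathsf L$ is one of the logics in Table 1. Its *Horn conditions* are its frame conditions other than seriality.

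| $\mathsf L$ | Frame conditions | Atom-free axioms ($a\in Ag$, $G\in\mathcal G$) |
|---|---|---|
| K5 | Euclidean | none |
| KD5 | Euclidean, serial | $\Diamond_a\top$ |
| K45 | Euclidean, transitive | none |
| KD45 | Euclidean, transitive, serial | $\Diamond_a\top$ |
| KB5 | Euclidean, symmetric | $\bigwedge_{a\in G}\Diamond_a\top\to\Diamond_G\top$ |
| S5 | Euclidean, reflexive | none |

**Table 1.** The six Euclidean logics. For the KB5 axiom, cf. [12].

**Definition 1 (Models).** A *model* is a structure $(W,(R_a)_{a\in Ag},V)$ in which each $R_a$ satisfies the frame conditions of $\mathsf L$. The operators $\Box_G,\Diamond_G$ are interpreted by $R_G=\bigcap_{a\in G}R_a$. The resulting logic is $\mathsf L_{\mathcal G}$. We write $\varphi\vDash\psi$ if $\varphi\to\psi$ is true at all worlds of all models.

For a Euclidean relation $R$,

$$xRx'\quad\text{implies}\quad R(x)\subseteq R^2(x)=R(x')=R^2(x').\tag{1}$$

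**Definition 2 (UIP and ULIP).** Let $F$ be a set of literals. A formula is *$F$-free* if it contains no literal from $F$. A *uniform interpolant of $\varphi$ for $F$* is a formula $\theta$ such that

1. $\mathrm{Lit}(\theta)\subseteq\mathrm{Lit}(\varphi)\setminus F$,
2. $\varphi\vDash\theta$, and
3. $\varphi\vDash\psi$ implies $\theta\vDash\psi$ for every $F$-free $\psi$.

The logic has the *ULIP* if such a $\theta$ always exists. It has the *UIP* if, for all $\varphi$ and $p$, some $\theta$ over the atoms of $\varphi$ other than $p$ satisfies 2 and 3 for $F=\{p,\overline p\}$.

Clearly, the ULIP implies the UIP. As usual [7], it helps to treat the relations $R_G$ as primitive.

**Definition 3 (Pseudo-models).** A *pseudo-model* is a structure $(W,(R_G)_{G\in\mathcal G},V)$ in which each $R_G$ satisfies the Horn conditions of $\mathsf L$, $R_H\subseteq R_G$ whenever $G\subseteq H$, and the atom-free axioms of $\mathsf L$ are true everywhere.

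Every model is a pseudo-model, and pseudo-models form an elementary class. The next definition combines the notions of [20] and [11].

**Definition 4 (Bisimulation modulo literals).** An *$F$-bisimulation* from $\mathcal M$ to $\mathcal N$ is a relation $Z$ between their worlds such that, whenever $xZy$ and $G\in\mathcal G$:

- **literals:** every literal outside $F$ that is true at $x$ is true at $y$;
- **forth:** if $xR_Gx'$, then $x'Zy'$ for some $y'\in R_G(y)$;
- **back:** if $yR_Gy'$, then $x'Zy'$ for some $x'\in R_G(x)$.

By induction, $F$-free formulas transfer from $x$ to $y$, and atom-free formulas transfer in both directions.

For a consistent set $A$ of literals, let $y[A]$ be the valuation at $y$, changed only so as to make the members of $A$ true. If $y$ satisfies $A\setminus F$, then every literal outside $F$ that is true in $y[A]$ is true at $y$.

A *labelled tree* $T$ has edges labelled by groups from $\mathcal G$ and a valuation at each node. Let $E_G$ consist of the parent–child pairs whose label includes $G$. The *closure* $T^*$ has as $R_G$ the least relation that contains $E_G$ and satisfies the Horn conditions. Put $E=E_G$ and ${\approx}=(E\cup E^{-1})^*$. With composition read from left to right, $R_G$ equals

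$$E\cup(E^{-1}\circ{\approx}\circ E),\qquad {\approx}\circ E,\qquad (E\cup E^{-1})\circ{\approx},\qquad {\approx}\tag{2}$$

for K5 and KD5, for K45 and KD45, for KB5, and for S5, respectively.

**Lemma 5.** *Every pointed pseudo-model is $\varnothing$-bisimilar to a pointed model. Hence models and pseudo-models determine the same relation $\vDash$.*

The proof is a standard unravelling and is given in the Appendix.

## 3 Approximants

Fix $\varphi$ and $F$. We describe all $F$-free consequences of $\varphi$ by a single sequence of formulas. The argument is a version of the product construction used for Craig interpolation over Horn classes [17].

**Definition 6 (Types).** A *type* is a tuple $t=(A,(B_G,C_G)_{G\in\mathcal G})$ of subsets of $\mathrm{Sub}(\varphi)$ such that:

- $A$ contains neither $\bot$ nor a pair $p,\overline p$;
- $A$ contains both conjuncts of each of its conjunctions and some disjunct of each of its disjunctions;
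- $\Box_G\psi\in A$ implies $\psi\in B_G$;
- $B_G=C_G$ unless $\mathsf L$ is K5 or KD5, and $C_G\subseteq A$ if $\mathsf L$ is S5.

We write $t\to_Ht'$ if, for all $G\in\mathcal G$ with $G\subseteq H$, we have $B_G\subseteq A'$ and $C_G=B'_G=C'_G\subseteq A'$, and also $C_G\subseteq A$ if $\mathsf L$ is KB5.

By inspection, each $\to_G$ satisfies the Horn conditions, and ${\to_H}\subseteq{\to_G}$ for $G\subseteq H$. Every world $x$ has a type $\mathrm{tp}(x)$, in which $A$, $B_G$, and $C_G$ consist of the subformulas true at $x$, throughout $R_G(x)$, and throughout $R_G^2(x)$, respectively. By (1), $xR_Hx'$ implies $\mathrm{tp}(x)\to_H\mathrm{tp}(x')$.

**Definition 7 (Approximants).** The *tests* of $t$ are the pairs

- $(\Box_G,\{t'\mid t\to_Gt'\})$ for $G\in\mathcal G$, and
- $(\Diamond_G,\{t'\mid t\to_Gt',\ \psi\in A'\})$ for $\Diamond_G\psi\in A$.

Let $\theta^0_t$ be the conjunction of the literals in $A\setminus F$, and put

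$$\theta_t^{k+1}=\theta_t^0\wedge\bigwedge_{(O,Y)\text{ a test of }t}O\bigvee_{t'\in Y}\theta^k_{t'},\qquad\qquad\theta^k=\bigvee_{t\,:\,\varphi\in A}\theta^k_t.$$

Note that $\mathrm{Lit}(\theta^k)\subseteq\mathrm{Lit}(\varphi)\setminus F$.

**Lemma 8.**

1. *$\varphi\vDash\theta^{k+1}\vDash\theta^k$ for all $k$.*
2. *Every $F$-free consequence of $\varphi$ follows from some $\theta^k$.*
3. *$\varphi$ has a uniform interpolant for $F$ iff it has a strongest $F$-free consequence iff some $\theta^k$ implies every $\theta^m$.*

*Proof.* Item 1 holds because, by induction on $k$, we have $x\vDash\theta^k_{\mathrm{tp}(x)}$ and $\theta^{k+1}_t\vDash\theta^k_t$.

For item 2, suppose that the $F$-free formula $\psi$ follows from no $\theta^k$. By compactness, some world $y_0$ of an $\omega$-saturated pseudo-model $\mathcal N$ satisfies $\neg\psi$ and all $\theta^k$. Let $\mathcal K$ consist of the pairs $(y,t)$ such that $y\vDash\theta_t^k$ for all $k$. Define the relations componentwise, and give $(y,t)$ the valuation $y[A\cap\mathrm{Lit}(\varphi)]$.

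There are finitely many types, and the formulas $\theta^k_t$ grow stronger with $k$. Hence, if a world satisfies $\bigvee_{t\in Y}\theta_t^k$ for all $k$, one $t\in Y$ works for all $k$. This gives a pair $(y_0,t_0)\in\mathcal K$ with $\varphi\in A_0$. Applied to the box tests, it also shows that the projection to $\mathcal N$ satisfies **back**. The projection is therefore an $F$-bisimulation. In particular, the atom-free axioms hold in $\mathcal K$, so $\mathcal K$ is a pseudo-model.

By induction on $\chi\in A$, we have $(y,t)\vDash\chi$. For boxes, use $B_G\subseteq A'$. For a diamond with test $(\Diamond_G,Y)$, saturation provides one $y'\in R_G(y)$ that satisfies $\bigvee_{t'\in Y}\theta^k_{t'}$ for all $k$, and hence a successor $(y',t')$ with $t'\in Y$. Thus $(y_0,t_0)\vDash\varphi$. Since $\psi$ fails at $y_0$, it fails at $(y_0,t_0)$, and so $\varphi\nvDash\psi$.

For item 3, a strongest $F$-free consequence follows from some $\theta^k$ and implies every $\theta^m$. Conversely, a $\theta^k$ that implies every $\theta^m$ is a uniform interpolant by items 1 and 2. ∎

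Taking for $F$ the literals that do not occur in $\psi$, we obtain ordinary Lyndon interpolation for every $\mathcal G$.

**Corollary 9.** *If $\varphi\vDash\psi$, then $\varphi\vDash\theta\vDash\psi$ for some $\theta$ with $\mathrm{Lit}(\theta)\subseteq\mathrm{Lit}(\varphi)\cap\mathrm{Lit}(\psi)$.*

## 4 Uniform Lyndon Interpolation

In this section, $\mathcal G$ is laminar and $h$ is the largest number of groups in a chain of $\mathcal G$. Let $\Lambda=\mathrm{Lit}(\varphi)\setminus F$. A *$\Lambda$-formula* is one whose literals lie in $\Lambda$. Up to equivalence, there are finitely many $\Lambda$-formulas of each depth. Let $\mathcal M$ and $\mathcal N$ be pseudo-models, with $x$ ranging over $\mathcal M$ and $y$ over $\mathcal N$.

**Definition 10 (Matching).** For $j\ge0$, write $xZ_jy$ if every $\Lambda$-formula of depth at most $j$ that is true at $x$ is true at $y$. Sets $X\subseteq\mathcal M$ and $Y\subseteq\mathcal N$ are *$j$-matched* if every member of either set is $Z_j$-related to a member of the other. Worlds $x$ and $y$ are *$(G,j)$-matched* if $R_G(x),R_G(y)$ are $j$-matched and so are $R^2_G(x),R^2_G(y)$.

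If $xZ_{j+1}y$, then $R_G(x)$ and $R_G(y)$ are $j$-matched. To match $x'\in R_G(x)$, apply $\Diamond_G$ to the conjunction of the $\Lambda$-formulas of depth at most $j$ true at $x'$. To match $y'\in R_G(y)$, apply $\Box_G$ to the disjunction of those false at $y'$. Together with (1), this yields:

- **(M1)** If $xZ_{j+2}y$, then $x$ and $y$ are $(G,j)$-matched for every $G$.
- **(M2)** If $x,y$ are $(G,j)$-matched, $xR_Gx'$, and $yR_Gy'$, then $x',y'$ are $(G,j)$-matched.

By laminarity, the groups that include a given group form a chain. We can therefore arrange $\mathcal G\cup\{\circ\}$ in a tree with root $\circ$: the parent of $G$ is the least group strictly including $G$, or $\circ$ if there is none. The subtree at $G$, written ${\downarrow}G$, consists of the groups included in $G$. Let $\mathrm{dist}$ denote distance in this tree.

**Definition 11 (Level functions).** A *level function* is a map $\sigma(Q)=n-2\,\mathrm{dist}(P,Q)$ on $\mathcal G\cup\{\circ\}$, where $n\in\mathbb Z$. The vertex $P$ is its *peak*. If $P\in{\downarrow}G$, put $\sigma^G=\sigma$. Otherwise, let $\sigma^G$ be the level function with peak $G$ and $\sigma^G(G)=\sigma(G)$.

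Every path that enters or leaves ${\downarrow}G$ passes through $G$. Hence

$$\sigma^G=\sigma\ \text{ on }{\downarrow}G,\qquad\sigma^G(Q)\le\sigma(G)-2\ \text{ for }Q\notin{\downarrow}G.\tag{3}$$

Moreover, $|\sigma(G)-\sigma(\circ)|\le2h$.

**Definition 12 (Amalgam).** The worlds of $\mathcal K$ are the triples $(x,y,\sigma)$, with $\sigma$ a level function, such that

- if $\sigma(\circ)\ge0$, then $xZ_{\sigma(\circ)}y$, and
- for each $G$ with $\sigma(G)\ge0$, the worlds $x,y$ are $(G,\sigma(G))$-matched.

We put $(x,y,\sigma)R_G(x',y',\sigma')$ iff $yR_Gy'$, $\sigma=\sigma'$ on ${\downarrow}G$, and $xR_Hx'$ for all $H\in{\downarrow}G$ with $\sigma(H)\ge0$. If $\sigma(\circ)\ge0$, the valuation at $(x,y,\sigma)$ is $y[A]$, where $A$ consists of the literals of $\varphi$ true at $x$. Otherwise it is the valuation at $y$.

**Lemma 13.** *Let $(x,y,\sigma)\in\mathcal K$.*

1. *If $\sigma(G)\ge0$, $xR_Gx'$, $yR_Gy'$, and $x'Z_{\sigma(G)}y'$, then $(x',y',\sigma^G)$ belongs to $\mathcal K$ and is an $R_G$-successor of $(x,y,\sigma)$.*
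2. *The projection from $\mathcal K$ to $\mathcal N$ is an $F$-bisimulation, and $\mathcal K$ is a pseudo-model.*
3. *If $\chi\in\mathrm{Sub}(\varphi)$, $x\vDash\chi$, and $\sigma(\circ)\ge4h\cdot\mathrm{md}(\chi)$, then $(x,y,\sigma)\vDash\chi$.*

*Proof.* For item 1, let $H\in{\downarrow}G$. Then $xR_Hx'$ and $yR_Hy'$, so the condition at $H$ is preserved by (M2). The conditions at vertices outside ${\downarrow}G$ follow from $x'Z_{\sigma(G)}y'$ by (3) and (M1).

For item 2, **forth** is immediate, and **literals** holds because $\sigma(\circ)\ge0$ implies $xZ_0y$. For **back**, let $yR_Gy'$. There are three cases.

**Case $\sigma(G)\ge0$.** Choose $x'\in R_G(x)$ with $x'Z_{\sigma(G)}y'$ and apply item 1.

**Case $\sigma<0$ throughout ${\downarrow}G$.** By (3), $\sigma^G$ is negative everywhere. Thus $(x,y',\sigma^G)$ belongs to $\mathcal K$ and is an $R_G$-successor.

**Remaining case.** Here $\sigma(G)<0$, and the peak $P$ lies strictly below $G$ with $\sigma(P)\ge0$. Let $H$ be the highest vertex on the path from $P$ to $G$ with $\sigma(H)\ge0$. The parent of $H$ has negative level, so all vertices of nonnegative level lie in ${\downarrow}H$. Since $yR_Hy'$ and $\sigma^H=\sigma$, the first case applied to $H$ gives a world $(x',y',\sigma)$ with $xR_Hx'$. This world is an $R_G$-successor.

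The Horn conditions are inherited from $\mathcal M$ and $\mathcal N$, because $R_G$-related triples have the same levels on ${\downarrow}G$. The inclusions between the relations hold by definition. The atom-free axioms transfer from $\mathcal N$.

Item 3 is proved by induction on $\chi$, and only the modal cases need an argument. If $\chi$ is $\Box_G\chi'$ or $\Diamond_G\chi'$, then $\sigma(G)\ge\sigma(\circ)-2h\ge0$. Hence every $R_G$-successor $(x',y',\sigma')$ satisfies $xR_Gx'$ and

$$\sigma'(\circ)\ge\sigma'(G)-2h=\sigma(G)-2h\ge\sigma(\circ)-4h.$$

The induction hypothesis thus applies to $\chi'$ at all successors, which settles the box case. For a diamond, take a witness $x'\in R_G(x)$, match it with some $y'\in R_G(y)$, and use item 1. ∎

**Theorem 14.** *If $\mathcal G$ is laminar, then $\mathsf L_{\mathcal G}$ has the ULIP. The interpolants of $\varphi$ can be chosen of depth at most $4h\cdot\mathrm{md}(\varphi)$.*

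*Proof.* Let $m=4h\cdot\mathrm{md}(\varphi)$, and let $\theta$ be the conjunction of the $\Lambda$-formulas of depth at most $m$ that follow from $\varphi$. Suppose that $\varphi\vDash\psi$ for an $F$-free $\psi$ and that $\mathcal N,y\vDash\theta$.

Let $\delta$ be the disjunction of the $\Lambda$-formulas of depth at most $m$ that are false at $y$. Then $\varphi\nvDash\delta$, since otherwise $\theta\vDash\delta$. So there is $\mathcal M,x\vDash\varphi\wedge\neg\delta$, and $xZ_my$.

Let $\sigma$ have peak $\circ$ with $\sigma(\circ)=m$. By (M1), $(x,y,\sigma)\in\mathcal K$. By Lemma 13(3), this world satisfies $\varphi$, and hence $\psi$. By Lemma 13(2), $y\vDash\psi$. ∎

## 5 Failure of Uniform Interpolation

Now suppose that $\mathcal G$ contains incomparable groups $G_1,G_2$ with a common member $a$. Write $\Box_i$ for $\Box_{G_i}$, $\mathsf U$ for $\Box_a\Box_a$, and $\mathsf E$ for $\Diamond_a\Diamond_a$. At a world $y$, the operators $\mathsf U$ and $\mathsf E$ range over $R_a^2(y)$. By (1), this set is closed under $R_a$, and hence under $R_{G_1}$ and $R_{G_2}$. So $\mathsf U$ acts as a universal modality for $\Box_1$ and $\Box_2$, and a hidden atom can describe reachability, much as in an ontology [16]. Put

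$$\beta=\mathsf Ep\wedge\mathsf U\bigl(p\to q\wedge\Box_1p\wedge\Box_2p\bigr),\qquad\psi_n=\mathsf E(\Box_1\Box_2)^nq.$$

Then $\beta\vDash\psi_n$ for all $n$.

**Definition 15 (Fork models).** A *fork model* is given by a set with a valuation and two equivalence relations $\sim_1,\sim_2$ whose intersection is the identity. The relation $R_b$ is total for $b\in G_1\cap G_2$, is $\sim_1$ for $b\in G_1\setminus G_2$, is $\sim_2$ for $b\in G_2\setminus G_1$, and is the identity otherwise. The *sum* $\oplus$ of fork models takes the disjoint unions of the worlds and of the relations $\sim_i$.

Fork models are models for all six logics, and $R_{G_i}={\sim_i}$. Each $R_G$ is the total relation, $\sim_1$, $\sim_2$, or the identity, and which of these it is depends only on $G$.

Let $\mathcal P_n$ have the worlds $0,\dots,n$. The pair $\{i,i+1\}$ is a $\sim_1$-class for even $i<n$ and a $\sim_2$-class for odd $i<n$, and all other classes are singletons. The atom $q$ is true at each $i<n$, and no other atom is true anywhere. Let $\mathcal O$ have a single world $o$, at which exactly $p$ and $q$ are true.

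**Lemma 16.** *Let $\mathcal B$ be a fork model, possibly empty, in which $p$ and $q$ are false everywhere. Put $\mathcal N_n=\mathcal B\oplus\mathcal P_n$ and $\mathcal N_n^+=\mathcal N_n\oplus\mathcal O$.*

1. *$\beta$ is true throughout $\mathcal N^+_n$, and $\psi_n$ is false throughout $\mathcal N_n$.*
2. *A formula without $p$ of depth less than $n$ has the same truth value in $\mathcal N_n$ and $\mathcal N_n^+$ at every world of $\mathcal N_n$.*

*Proof.* The only $p$-world of $\mathcal N_n^+$ is $o$. It satisfies $q$ and is alone in both of its classes, so $\beta$ holds. Every world of $\mathcal N_n$ reaches a $\overline q$-world along $({\sim_1}\circ{\sim_2})^n$, so $\psi_n$ fails.

For item 2 and $j<n$, let $X_j$ be the identity on $\mathcal N_n$ together with the pairs $(o,i)$ such that $i+j<n$. Related worlds agree on all atoms except $p$. We check that, for $j\ge1$, every step from a pair in $X_j$ can be answered within $X_{j-1}$.

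- A step along the total relation is copied, except that a step to $o$ is answered by $0$.
- Any other step from an identical pair is copied.
- Any other step from $(o,i)$ leads to a pair $(o,i')$ with $i'\le i+1$, which lies in $X_{j-1}$.

By induction, pairs in $X_j$ agree on the formulas without $p$ of depth at most $j$. ∎

**Theorem 17.** *If $\mathcal G$ is not laminar, then $\mathsf L_{\mathcal G}$ does not have the UIP.*

*Proof.* Let $\theta$ be a consequence of $\beta$ without $p$. Take $n>\mathrm{md}(\theta)$ and let $\mathcal B$ be empty. Then $\theta$ holds at $0$ in $\mathcal N_n^+$, hence also in $\mathcal N_n$, where $\psi_n$ fails. So $\theta\nvDash\psi_n$, although $\beta\vDash\psi_n$. ∎

**Corollary 18.** *For $\mathsf L_{\mathcal G}$, the UIP, the ULIP, and laminarity of $\mathcal G$ are equivalent. If $\mathcal G$ contains all groups, they hold iff $|Ag|\le2$.*

*Remark 19.* For agents $a,b,c$ and $\mathsf L\in\{\mathrm{K45},\mathrm{KD45},\mathrm{S5}\}$, the counterexample simplifies to

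$$\Diamond_ap\wedge\Box_a\bigl(p\to q\wedge\Box_{\{a,b\}}p\wedge\Box_{\{a,c\}}p\bigr).$$

It belongs to the language of [24], and the models above interpret groups by actual intersections. Hence the UIP stated there for these logics fails for three or more agents. The results of [24] for K, KD, and KT are not affected.

## 6 Existence of Uniform Interpolants

Fix $\mathsf L$ and $\mathcal G$. The *existence problem* asks, given $\varphi$ and a finite set $F$, whether $\varphi$ has a uniform interpolant for $F$. By Lemma 8, the answer is negative iff for every $k$ there is an $m$ such that $\theta^k\wedge\neg\theta^m$ is satisfiable. We express both quantifiers through weights of walks over trees.

**Definition 20 (Walk systems).** A *walk system* consists of a finite alphabet $\Sigma$, a degree $d\ge1$, a finite set $S$ of states, and, for each letter, a set of directed edges of weight $0$ or $1$ on $\{0,\dots,d\}\times S$. For a $\Sigma$-labelled full $d$-ary tree $T$, it defines a graph $\Gamma(T)$ on $T\times S$. Each node $u$ contributes the edges of its letter, with $0$ standing for $u$ and $i$ for its $i$th child $ui$. A *loop of kind $(s,s')$ at $u$* is a finite walk from $(u,s)$ to $(u,s')$ whose edges are contributed by the subtree at $u$.

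The next two lemmas are proved in the Appendix. The first follows an idea from [4]. The second is a boundedness problem of the kind studied for cost automata [1,3]; we obtain the time bound we need by adapting the game of [5]. A tree is *regular* if it has finitely many subtrees up to isomorphism.

**Lemma 21.** *If $T$ is regular and $\Gamma(T)$ has no forward-infinite or backward-infinite walk of infinite weight, then the loops at the root have bounded weight.*

**Lemma 22.** *Given a walk system, a kind $c_0$, and a nondeterministic parity tree automaton $\mathfrak A$ with $\pi$ priorities, the following can be decided in time $(|\mathfrak A|+|\Sigma|+2)^{\mathrm{poly}(d,|S|,\pi)}$: for every $k$, does $\mathfrak A$ accept a tree in which all loops of kind $c_0$ at the root have weight greater than $k$?*

We also use two classical results.

- Every nonempty set of trees definable in monadic second-order logic contains a regular tree (Rabin; see [13]).
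- A two-way alternating parity automaton with $n$ states on $d$-ary trees has an equivalent nondeterministic parity automaton with $2^{\mathrm{poly}(n,d)}$ states and $\mathrm{poly}(n)$ priorities. It can be constructed in time polynomial in the input size and $2^{\mathrm{poly}(n,d)}$ (Vardi [22]).

**Theorem 23.** *The existence problem for $\mathsf L_{\mathcal G}$ is in 2ExpTime.*

*Proof.* **The game.** At a world $y$, Verifier first picks a type $t$ with $\varphi\in A$. At a position $(y,t)$, she loses if $y\nvDash\theta^0_t$. Otherwise a *round* is played. Refuter picks a test $(O,Y)$ of $t$. An $R_G$-successor $y'$ is picked by Refuter if $O=\Box_G$ and by Verifier if $O=\Diamond_G$. Verifier then picks $t'\in Y$, and play continues at $(y',t')$. A player who cannot move loses.

Count a loss at $(y',t')$ as part of the round just played, and a loss before the first round as occurring in round $0$. By Definition 7, $y\vDash\theta^k$ iff Verifier can avoid losing in rounds $0,\dots,k$. Otherwise Refuter can make her lose in these rounds.

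**Strategy trees.** Let $d$ be the total number of types, tests, and groups. A *strategy tree* is a labelled tree $T$ of outdegree at most $d$, over the atoms of $\varphi$, such that $T^*$ is a pseudo-model. In addition, it records partial positional strategies $f$ for Verifier and $g$ for Refuter in the game on $T^*$. Whenever one of them picks an $R_G$-successor, it must pick a child along an edge labelled $G$. A player whose strategy is undefined loses.

We encode these objects as full $d$-ary trees, padding with blanks. The letter of a node records its valuation, its index as a child, the labels of its incident edges, and the choices of $f$ and $g$ there. By (2), the truth of the atom-free axioms at a node depends only on the labels of its incident edges. Being a strategy tree is therefore a local condition.

**Walks.** The moves consistent with $f$ form a walk system $\Gamma_f$, and likewise those consistent with $g$ form $\Gamma_g$. Their states record the stage of a round. They also record a state of a fixed finite automaton for (2), so that the opponent's move along $R_G$ can be made one tree edge at a time. The choice of a test has weight $1$, and all other edges have weight $0$.

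Add a state $\dagger$ that moves to the parent at weight $0$. It is entered in $\Gamma_f$ from the positions where Verifier loses, and in $\Gamma_g$ from all positions. Let $c_0=(\text{start},\dagger)$. Root loops of kind $c_0$ in $\Gamma_f$ are the plays consistent with $f$ that Verifier loses. In $\Gamma_g$, they are all partial plays consistent with $g$. In both cases, the weight is the number of rounds begun.

Call a strategy tree *admissible* if Refuter loses no play from the root consistent with $g$, and $\Gamma_g(T)$ has no forward-infinite or backward-infinite walk of infinite weight. Call it *$k$-safe* if all root loops of kind $c_0$ in $\Gamma_f(T)$ have weight greater than $k$.

**Claim.** *$\varphi$ has no uniform interpolant for $F$ iff for every $k$ there is an admissible $k$-safe tree.*

Suppose there is such a tree for $k$. Both properties are definable in monadic second-order logic, so we may take the tree to be regular. Its root satisfies $\theta^k$ because of $f$. By Lemma 21, plays consistent with $g$ have at most $m$ rounds for some $m$. Refuter loses none of them, so the root falsifies $\theta^m$.

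Conversely, let $y_0\vDash\theta^k\wedge\neg\theta^m$ in an $\omega$-saturated pseudo-model $\mathcal N$. The *rank* of $(y,t)$ is the least $j$ with $y\nvDash\theta^j_t$, or $\infty$ if there is none.

Let $f$ always move so as to maximize the rank of the next position. The maximum is attained: if the available ranks are unbounded, saturation provides a position of rank $\infty$. From a position satisfying $\theta^{j+1}_t$, this strategy leads to one satisfying $\theta^j_{t'}$. So it survives $k$ rounds from $y_0$.

Define $g$ only at positions of rank $j+1$ with $0\le j<m$. There it picks a test $(O,Y)$ with $y\nvDash O\bigvee_{t'\in Y}\theta^j_{t'}$ and, if $O$ is a box, a successor falsifying the disjunction. Every completed round consistent with $g$ lowers the rank.

Now unravel $\mathcal N$ from $y_0$ selectively. A node representing $y$ receives a $G$-labelled child for each $R_G$-successor chosen at $y$ by $f$ or $g$. It also receives one $G$-labelled child for each $G$ with $R_G(y)\ne\varnothing$. Let $T$ be the resulting tree and $e\colon T\to\mathcal N$ the natural map.

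By minimality of the closure, $e$ preserves each $R_G$. Hence a node has an $R_G$-successor iff its image does, and $T^*$ is a pseudo-model. The strategies lift to $T$, and plays consistent with them project under $e$. So $T$ is $k$-safe, Refuter never loses from the root, and every walk in $\Gamma_g(T)$ has weight at most $m$. This proves the Claim.

**Complexity.** The degree and the numbers of states are exponential in $|\varphi|$, and the alphabet is doubly exponential. Admissibility is checked by a two-way automaton with exponentially many states. It verifies the local conditions, follows all walks of $\Gamma_g$ from the start and rejects if Refuter loses, and follows all walks forwards and backwards from every vertex under a co-Büchi condition. Vardi's construction gives a nondeterministic automaton of doubly exponential size with exponentially many priorities. Lemma 22, applied to this automaton and $\Gamma_f$, decides the condition in the Claim in doubly exponential time. ∎

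**Theorem 24.** *If $\mathcal G$ is not laminar, then the existence problem for $\mathsf L_{\mathcal G}$ is 2ExpTime-hard, even when $F$ is closed under negation.*

*Proof.* We use the notation of Section 5. By [6], some alternating Turing machine working in exponential space accepts a 2ExpTime-hard language.

On input $w$, its configurations are words of length $z$, where $z\ge2$ is a power of two and $\log z$ is polynomial in $|w|$. Exactly one symbol of a configuration carries the head and the state. We may assume that every configuration has successors numbered $0$ and $1$, and that $w$ is accepted iff the existential player can avoid the rejecting state forever. The $j$th symbol of successor $b$ is $\tau_b(l,c,r)$, where the *window* $(l,c,r)$ lists the symbols at $j-1,j,j+1$, with $\#$ beyond the ends.

**Visible atoms.** These are two colours, $\mathit{red}$ and $\mathit{blue}$, and atoms encoding a position $j<z$, a window $(l,c,r)$, a bit $b$, and two flags, $\mathit{first}$ and $\mathit{universal}$. Write $x\rhd x'$ if $x$ is red, $x'$ is blue, and $xR_{G_1}x'$, or if $x$ is blue, $x'$ is red, and $xR_{G_2}x'$. The modalities $[\rhd]$ and $\langle\rhd\rangle$ are definable. Put

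$$\alpha=\mathsf E(\mathit{red}\wedge\mathit{first}\wedge j=0)\wedge\mathsf U(\mathit{red}\vee\mathit{blue}\to\gamma).$$

The formula $\gamma$, of polynomial size, says that the world has just one colour, that its atoms encode legal values, and that:

1. there is a $\rhd$-successor, and all $\rhd$-successors have position $j+1\bmod z$;
2. if $j<z-1$, all $\rhd$-successors have the same bit and flags, and their windows begin with $c,r$;
3. $l=\#$ if $j=0$, and $r=\#$ if $j=z-1$;
4. if $\mathit{first}$ is set, $c$ is the $j$th symbol of the initial configuration;
5. if $c$ carries a state, that state is not rejecting, and it is universal iff $\mathit{universal}$ is set;
6. if $j=z-1$ and $\mathit{universal}$ is set, there are $\rhd$-successors with both values of the bit.

A *defect* is a path $x_0\rhd\dots\rhd x_z$ in the range of $\mathsf U$ such that the middle symbol of $x_z$ differs from $\tau_b$ of the window of $x_0$, where $b$ is the bit of $x_z$. The existence of a defect is expressed by a formula $\Delta$ in the visible atoms, whose size does not matter.

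**Hidden atoms.** These are $\mathit{mark}$ and atoms encoding a position $j^*$ and a window $v^*$. Let $\delta$ be the conjunction of $\mathsf Us\vee\mathsf U\overline s$ for all atoms $s$ encoding $j^*$ or $v^*$, together with

$$\mathsf E\bigl(j=j^*\wedge(l,c,r)=v^*\wedge\langle\rhd\rangle\mathit{mark}\bigr),$$

$$\mathsf U\bigl(\mathit{mark}\wedge j\ne j^*\to\langle\rhd\rangle\mathit{mark}\bigr),\qquad\mathsf U\bigl(\mathit{mark}\wedge j=j^*\to c\ne\tau_b(v^*)\bigr).$$

Following marked successors for $z$ steps shows that $\alpha\wedge\delta\vDash\Delta$. Conversely, suppose that $\alpha$ holds and $x_0,\dots,x_z$ is a defect. Then $\delta$ becomes true if we store the position and window of $x_0$ everywhere and mark exactly $x_1,\dots,x_z$.

Let $\varphi=\alpha\wedge(\delta\vee\beta)$, where $p$ and $q$ are fresh. Let $F$ contain both literals of $p$ and of each hidden atom. We show that $\varphi$ has a uniform interpolant for $F$ iff $w$ is rejected.

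**Case: $w$ is rejected.** Every model of $\alpha$ has a defect. Otherwise, conditions 1–4 yield a block of $z$ worlds spelling the initial configuration, and each block is followed by a block spelling a successor configuration. By 5 and 6, both successors occur after a universal configuration, and no rejecting state occurs. This would be a winning strategy for the existential player.

Hence every model of $\alpha$ becomes a model of $\varphi$ after changing only hidden atoms. So $\alpha$ implies all $F$-free consequences of $\varphi$ and is a uniform interpolant.

**Case: $w$ is accepted.** Write out a winning strategy as a tree of cells, with the last cell of a configuration followed by the first cells of its chosen successors. Colour the levels alternately red and blue, starting with red. Each red node forms a $\sim_1$-class with its children, and each blue node forms a $\sim_2$-class with its children. The root is alone in its $\sim_2$-class. Make $p$ and $q$ false everywhere.

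This is a fork model $\mathcal B$ in which $\rhd$ is the child relation, $\alpha$ holds, and there is no defect. Apply Lemma 16 to $\mathcal B$. The added worlds have no colour, so $\varphi$ holds throughout $\mathcal N_n^+$, while $\Delta\vee\psi_n$ fails throughout $\mathcal N_n$. But $\Delta\vee\psi_n$ is an $F$-free consequence of $\varphi$. By Lemma 16(2), no $F$-free consequence of depth less than $n$ implies it. Since $n$ is arbitrary, there is no uniform interpolant.

As 2ExpTime is closed under complement, the theorem follows. ∎

## 7 Conclusion

We classified uniform interpolation for distributed knowledge over K5, KD5, K45, KD45, KB5, and S5. Lyndon interpolation holds for every group family. For laminar families, uniform Lyndon interpolants always exist and have linear modal depth. For all other families, forgetting a single atom can fail, and the existence of a uniform interpolant is a 2ExpTime-complete problem.

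We have not tried to optimize the depth bound in Theorem 14, and we leave open the optimal size of interpolants in both cases. It would also be natural to extend the decision procedure to forgetting agents, as in [21], and to languages with common knowledge, where the compactness argument of Lemma 8 is unavailable.

## A Appendix

We give the three proofs deferred from the main text.

**Proof of Lemma 5.** Let $T$ be the tree of paths $x_0G_1x_1\dots G_nx_n$ from the given world, where $x_{i-1}R_{G_i}x_i$. Label the edge entering such a path by $G_n$. Let $e$ send it to $x_n$, and copy valuations along $e$.

The preimage of $R_G$ under $e$ contains $E_G$ and satisfies the Horn conditions, so $e$ preserves $R_G$ on $T^*$. Every successor of $e(u)$ is the image of a child of $u$. Thus $e$ is an $\varnothing$-bisimulation, and the atom-free axioms hold in $T^*$. This gives seriality where it is required.

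It remains to show that $R_G=\bigcap_{a\in G}R_a$ in $T^*$. The inclusion from left to right is clear. Suppose $uR_av$ for all $a\in G$. By (2), all labels on the unique simple path between $u$ and $v$ include $G$. This suffices for S5, and for KB5 when $u\ne v$.

- For KB5 and $u=v$, the atom-free axiom gives $u$ a child along a $G$-labelled edge.
- For K45 and KD45, the label of the edge entering $v$ contains each $a\in G$.
- For K5 and KD5, the same holds for $v$, and also for $u$ unless $u$ is the parent of $v$.

In each case, (2) gives $uR_Gv$. ∎

For the remaining proofs, put $D=(d+1)|S|$. A loop at $u$ splits into *pieces*, which are edges contributed by $u$ and maximal loops at children of $u$.

Given a letter, consider the graph on $\{0,\dots,d\}\times S$ whose arcs are the edges of that letter and, for each $i\ge1$ and kind $c'=(s_1,s_2)$, a *symbolic arc* $(i,c')$ from $(i,s_1)$ to $(i,s_2)$. A *scheme* for $c=(s,s')$ is a simple path from $(0,s)$ to $(0,s')$ in this graph. It has fewer than $D$ arcs. The pieces of a loop without repeated vertices form a scheme, and its pieces at the children are strictly shorter loops.

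**Proof of Lemma 21.** A cycle of positive weight would give an infinite walk of infinite weight. So all cycles have weight $0$, and it suffices to consider loops without repeated vertices. Let $T$ have $K$ subtrees up to isomorphism, and put $n=K|S|^2$.

Suppose that some such loop at the root has weight at least $D^{n+1}$. As long as the current loop has weight at least $D$, its heaviest piece has weight greater than $1$ and is therefore a loop at a child. Pass to that piece. The length decreases, and the weight is divided by less than $D$. We thus obtain nested loops with more than $n$ different weights.

Two of them, at a node $u$ and at a descendant $v$, have different weights, the same kind $(s,s')$, and isomorphic subtrees. The outer loop consists of a walk from $(u,s)$ to $(v,s)$, the inner loop, and a walk from $(v,s')$ to $(u,s')$. One of these two walks has positive weight. Its images under the iterates of the isomorphism form a forward-infinite or backward-infinite walk of infinite weight, a contradiction. ∎

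**Proof of Lemma 22.** We define a game between Eve and Adam. A position is a triple $(q,Y,Z)$, where $q$ is a state of $\mathfrak A$ and $Y,Z\subseteq S^2$. The members of $Y$ are *claims*: Eve asserts that all loops of these kinds are heavy. The set $Z$ must contain the kinds that have a loop of weight $0$. The initial position is $(q_0,\{c_0\},S^2)$.

Eve picks a letter, a transition of $\mathfrak A$ from $q$ on that letter to $(q_1,\dots,q_d)$, sets $Z_1,\dots,Z_d\subseteq S^2$, and a set of *links* $(c,i,c',b)$ with $c\in Y$ and $b\in\{0,1\}$. Call an arc *light* if it is an edge of weight $0$ or a symbolic arc $(i,c')$ with $c'\in Z_i$. Her move must satisfy:

- **(a)** if some scheme for $c$ has only light arcs, then $c\in Z$;
- **(b)** for every $c\in Y$ and every scheme for $c$, there is a link $(c,i,c',b)$ such that the scheme contains the arc $(i,c')$ and, if $b=1$, also another arc that is not light.

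Adam picks a direction $i$ and a subset of the links with that direction. The next position is $(q_i,Y',Z_i)$, where $Y'$ consists of the targets $c'$ of the links he kept. A *thread* is a sequence of links kept in consecutive moves, starting from $c_0$, each beginning at the target of the previous one. A link with $b=1$ is *marked*.

Eve loses if she cannot move. She wins an infinite play if the states satisfy the parity condition or some thread has infinitely many marked links. We show that she wins the game iff the answer to the question in the lemma is positive.

**Suppose Eve wins.** Fix $k$, and let Adam play as follows. He gives $c_0$ *age* $0$. For each target $c'$ in the chosen direction, he keeps a link $(c,i,c',b)$ minimizing $\mathrm{age}(c)+b$, provided this number is at most $k$. That number becomes the age of $c'$.

No thread then has more than $k$ marked links. So Eve's strategy, followed in all directions, builds a tree with an accepting run of $\mathfrak A$. By (a) and induction on length, the set $Z$ at each node contains the kinds of all loops of weight $0$ there.

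We claim that if $c$ is a claim of age $j$ at $u$, then every loop of kind $c$ at $u$ has weight greater than $k-j$. Take a shortest counterexample, of weight $w\le k-j$. It has no repeated vertices. Apply (b) to its scheme to obtain a link $(c,i,c',b)$. The piece corresponding to $(i,c')$ has weight at most $w-b$, because arcs that are not light correspond to pieces of positive weight. In particular $j+b\le k$, so $c'$ is a claim at $ui$ of age at most $j+b$. That piece is a shorter counterexample, a contradiction. At the root, the claim says that all loops of kind $c_0$ have weight greater than $k$.

**Suppose Adam wins.** The arena is finite and the winning condition is $\omega$-regular. By the Büchi–Landweber theorem (see [13]), the game is determined and the winner has a finite-memory strategy. Let $K$ be the number of pairs of a position and a memory state for Adam's strategy, and put $n=K|S|^2$.

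Every thread in a play consistent with this strategy has fewer than $n$ marked links. Otherwise, two moments separated by a marked link would have the same position, memory state, and claim on that thread. Eve could then repeat the intervening moves forever and win.

For a tree $T$, let $w_u(c)\in\mathbb N\cup\{\infty\}$ be the least weight of a loop of kind $c$ at $u$. Suppose that $\mathfrak A$ accepts $T$ and that $w_{\mathrm{root}}(c_0)\ge D^n$. Let Eve play $T$ and an accepting run, with $Z_i=\{c'\mid w_{ui}(c')=0\}$. This satisfies (a).

For a claim $c$ at $u$ and a scheme for $c$, value each edge by its weight and each symbolic arc $(i,c')$ by $w_{ui}(c')$. These values sum to at least $w_u(c)$. If $w_u(c)\ge D$, an arc of maximal value is symbolic. Eve links $c$ to it, marking the link iff another arc has positive value. This satisfies (b) and ensures $w_{ui}(c')\ge w_u(c)/D^b$.

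Every claim is reached by a thread with some number $j<n$ of marked links, so its value is at least $D^{n-j}\ge D$. Hence Eve can always move, and she wins because the run is accepting. This is a contradiction. Thus every accepted tree has a root loop of kind $c_0$ and weight less than $D^n$, and the answer is negative.

**Complexity.** The arena has size $(|\mathfrak A|+|\Sigma|)\cdot2^{\mathrm{poly}(d,|S|)}$, and (a) and (b) can be checked by listing the at most $(3D)^D$ schemes for each kind. Eve's winning condition is recognized by a nondeterministic Büchi automaton with $N=O(\pi+|S|^2)$ states, which either checks the parity condition or guesses a thread. Determinization gives a parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities [13]. The product with the arena is a parity game, which can be solved in time equal to its size raised to the power $O(N)$ [13]. This gives the stated bound. ∎
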